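\documentclass[12pt,letterpaper,reqno,oneside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ldim}{Ldim}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Lap}{Lap}

\begin{document}

\title[Adaptivity in private online learning]{The price of adaptivity in private online learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

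\begin{abstract}
We show that the optimal mistake bound for $(\eps,\delta)$-differentially private online learning against an adaptive adversary is $\sqrt{v^*}/\eps$, where $v^*$ is the dual VC dimension of the class. This holds for every class, in a natural range of parameters, up to factors polynomial in the Littlestone dimension $d$ and polylogarithmic in the horizon and in $1/\delta$. In particular, the worst case over classes of dimension $d$ is $2^{d/2}$ up to such factors, which answers a question of Lyu. The learner is built from iterated majorities of the good sets of stable regularity. It also improves the dependence on $d$ against oblivious adversaries from $d^{9.5}$ to $d^3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Littlestone's theorem \cite{Lit88} is the starting point of online learning. It says that when a stream of examples is labeled by a member of a class $\cH$, the optimal number of mistakes for a deterministic learner is the height $d$ of the tallest binary tree that $\cH$ shatters. Finiteness of $d$ is the model-theoretic condition of \emph{stability}. Golowich and Livni \cite{GL21} showed that stable classes remain learnable when the learner must publish a hypothesis in every round and the sequence of hypotheses must be differentially private. In this paper, we determine the cost of this requirement when the stream may react to what the learner has published.

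Without privacy, such reactions change the optimal mistake bound by at most a constant factor. With privacy, the known bounds for the two settings are far apart. Against an \emph{oblivious} adversary, which fixes its $T$ examples in advance, the learner of \cite{GL21} makes $O(\log T)$ mistakes, with a constant that is doubly exponential in $d$. Lyu \cite{Lyu25} reduced this to $\widetilde O(d^{9.5}\log T)$. Against an \emph{adaptive} adversary, the bound of \cite{GL21} grows like $\sqrt T$. Li, Wang, and Ye \cite{LWY25} obtained $O(\log T)$, again with a doubly exponential constant. Lyu remarked that his method should give a bound of the form $2^{O(d)}$ against adaptive adversaries, and asked whether there is a companion lower bound or a better upper bound \cite[\S1.1]{Lyu25}.

We show that exponential dependence on $d$ is necessary, and we find the base of the exponential. In fact, we answer the question for each class separately. The relevant parameter is the dual VC dimension $v^*$ of $\cH$, which is less than $2^{d+1}$ and can be as large as $2^d$. Suppose that $T\ge v^*$, that $1/\sqrt{v^*}\le\eps\le1$, and that $0<\delta\le\eps^2/v^*$. Our main result, Theorem~\ref{thm:main}, says that the optimal expected number of mistakes of an $(\eps,\delta)$-private learner against adaptive adversaries is
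\[
\sqrt{v^*}/\eps,
\]
up to factors polynomial in $d$ and $\log(T/\delta)$. Hence the worst case over classes of Littlestone dimension $d$ is $2^{d/2}/\eps$, up to such factors. The lower bound allows the learner to publish arbitrary functions, and its adversary sees only past hypotheses. The upper bound holds even if the adversary also sees the current hypothesis.

The learner comes from the stable regularity lemma. Malliaris and Shelah \cite{MS14} showed that under a bound on the height of trees, every finite set has a large \emph{good} subset, whose members are nearly unanimous on every question. Ackerman, Freer, and Patel \cite{AFP17} extended their lemma to relational structures by letting such sets stand in for elements and polling them in nested fashion, with an error that is additive in the number of polls. We apply this idea to sets of concepts. Nested polling enlarges $\cH$ to a ranked class, in which every sample determines a short list of leading candidates.

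Against oblivious adversaries, the same learner makes
\[
\widetilde O\Bigl(\bigl(d^3\sqrt{\log T}+d^2\log T\bigr)/\eps\Bigr)
\]
mistakes (Theorem~\ref{thm:upper}). We do not determine the optimal power of $d$ in that setting.

\subsection{Related work}

Private PAC learnability is equivalent to finite Littlestone dimension \cite{ABLMM22}. The first polynomial sample bound is due to Ghazi, Golowich, Kumar, and Manurangsi \cite{GGKM21}, who obtained short lists of candidates from \emph{irreducible} classes. Moran and Yan \cite{MY26}, also working with a notion of rank, recently proved a nearly linear bound, which is tight already in VC dimension two \cite{ST26}. Lower bounds for private online learning on fixed streams are given by Sanyal \cite{San26}. By \cite{Lyu25}, a bound of that kind cannot exceed a polynomial in $d$ and $\log(T/\delta)$ when $\eps$ is constant.

Asi, Feldman, Koren, and Talwar \cite{AFKT23} separated adaptive from oblivious adversaries in private prediction from experts. In that problem the learner must choose an expert, and no expert need be perfect. Kaplan, Mansour, Moran, Nissim, and Stemmer \cite{KMMNS23} obtained a mistake bound polynomial in $d$ and $\log T$ for private \emph{prediction}, a relaxed model in which only a label is released in each round. As anticipated in \cite{Lyu25}, an exponential lower bound separates learning from prediction, as well as adaptive from oblivious adversaries.

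Good sets were connected with learning theory by Malliaris and Moran \cite{MM22}. The closure of a class under their majorities, and its effect on the Littlestone dimension, are studied by Malliaris, Medrano Mart\'in del Campo, and Moran \cite{MMM25}. The outer loop of our learner follows \cite{Lyu25}: it collects mistakes in phases and publishes a vote among samples from a sparse exponential mechanism. Restricting that mechanism to near-maximizers goes back to \cite{CHS14}, and we use the dual VC dimension to sparsify a vote as in \cite{MY16}.

The lower bound does not use good sets. It combines the Kahn--Kalai conjecture, proved by Park and Pham \cite{PP24}, with the fingerprinting method \cite{BUV18,SU17}, in the form that uses score functions \cite{CWZ23}. The passage from Fisher information to mutual information by a logarithmic Sobolev inequality is as in \cite{ALPC19}.

\subsection{Road map of the proof of the main result}

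The upper bound in Theorem~\ref{thm:main} occupies Sections~\ref{sec:good}--\ref{sec:learner}, and the lower bound occupies Sections~\ref{sec:control} and~\ref{sec:adversary}. There are three main steps.

\subsubsection{Short lists}

Give the members of $\cH$ rank $0$, and give rank $j+1$ to the majority of any good set of two or more functions of rank $j$. Each increase in rank adds a level to a tree shattered by $\cH$, so ranks are at most $d$. Now score a function by rewarding its rank and penalizing its errors on the sample. If too many functions of one rank had nearly maximal score, then they would contain a good set. The majority of that set would make the same errors as one of its members and would have higher rank, so its score would exceed the maximum. Hence there are few near-maximizers, and we can sample one privately.

\subsubsection{Voting}

The learner publishes a vote among $k$ sampled functions until it has made enough mistakes, and then samples again. If the vote reflects the sampling distribution, then each batch of mistakes reduces the total weight of the list by a constant factor. An adaptive adversary can search for a point at which the vote is unrepresentative, so we need the vote to be representative everywhere. Because polling errors add, every ranked function is uniformly close to an average of members of $\cH$, and so $k$ of order $v^*$ suffices. The privacy cost is proportional to $\sqrt k$.

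\subsubsection{Discarding concepts}

For the lower bound, take $N$ concepts on which points can induce any pattern. The adversary gives them secret Gaussian weights, and tries to keep some concept of high weight consistent with the stream. It can force a mistake unless the learner's hypothesis follows the high-weight concepts whenever they are unanimous. The sets of concepts that a given hypothesis follows in this way form an intersecting family. By the Park--Pham theorem, each of them contains a member of a sparse family of witnesses, and the adversary responds by discarding a witness.

Privacy should prevent a learner that has seen $M$ informative examples from locating many more than $(\eps M)^2$ concepts of high weight. The difficulty is that the discards affect all later examples, so privacy does not protect them, and they reveal information about the weights. We therefore choose witnesses at random, with only a mild bias toward high weight. The information revealed in this way is too small to pay for the discards that revealed it. As a result, few concepts are discarded until $\eps M$ approaches $\sqrt N$.

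\subsection{Notation}

Logarithms are natural, and $[N]=\{1,\dots,N\}$. We write $\|\cdot\|$ for the Euclidean norm, $\one_J$ for the indicator vector of a set $J$, and $I(\,\cdot\,;\,\cdot\,)$ for mutual information. The distribution $\Lap(b)$ has density proportional to $e^{-|x|/b}$. Constants in $O(\cdot)$ are absolute, and $\widetilde O(\cdot)$ also hides powers of $\log(1/\delta)$ and of the logarithm of its argument.

Fix a set $X$. An \emph{example} is a pair in $X\times\{0,1\}$, and a \emph{sample} is a finite sequence of examples. For $f\colon X\to\{0,1\}$, let $\err_S(f)$ be the number of entries $(x,y)$ of $S$ with $f(x)\ne y$.

\subsection{Stability}

We use two dimensions of a class $\cF\subseteq\{0,1\}^X$. The first measures the branching property of \cite{AFP17}.

\begin{definition}
The class $\cF$ \defn{shatters} a perfect binary tree whose internal nodes are labeled by points of $X$ if, for every branch, some $f\in\cF$ assigns to each point on the branch the direction that the branch takes there. The \defn{Littlestone dimension} $\Ldim(\cF)$ of a nonempty class is the largest height of a tree that it shatters.
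\end{definition}

Thus $\Ldim(\cF)\ge j+1$ exactly when some point splits $\cF$ into two nonempty classes, each of dimension at least $j$.

\begin{definition}
The \defn{dual VC dimension} of $\cF$ is the largest $N$ for which there are $c_1,\dots,c_N\in\cF$ such that the map $x\mapsto(c_1(x),\dots,c_N(x))$ is onto $\{0,1\}^N$.
\end{definition}

From here on, $\cH\subseteq\{0,1\}^X$ is a class of finite Littlestone dimension $d\ge1$ and dual VC dimension $v^*$. We have $v^*<2^{d+1}$ \cite{Ass83}, since otherwise $\cH$ would realize all patterns on some $d+1$ points. The class of coordinate functions on $\{0,1\}^{2^d}$ has Littlestone dimension $d$ and dual VC dimension $2^d$.

\subsection{Privacy}

Throughout, $T\ge2$, $0<\eps\le1$, and $0<\delta\le\frac12$. In each round $t\in[T]$, a randomized \emph{learner} publishes a function $h_t\colon X\to\{0,1\}$ and then receives an example $(x_t,y_t)$. It makes a \emph{mistake} if $h_t(x_t)\ne y_t$.

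\begin{definition}
An adversary, possibly randomized, is \defn{oblivious} if it chooses all examples in advance, \defn{adaptive} if its choice of $(x_t,y_t)$ may depend on $h_1,\dots,h_{t-1}$, and \defn{strongly adaptive} if this choice may also depend on $h_t$. It is \defn{realizable} if, almost surely, some $c\in\cH$ satisfies $c(x_t)=y_t$ for all $t$.
\end{definition}

Two distributions are \emph{$(\eps,\delta)$-close} if the probability of any event under either one is at most $e^\eps$ times its probability under the other, plus $\delta$. We use the usual notion of privacy for adaptively chosen streams; see, e.g., \cite{JRSS23}.

\begin{definition}
\label{def:privacy}
A \defn{challenger} is a deterministic strongly adaptive adversary, not necessarily realizable, that in at most one round of its choice names two examples $z^0,z^1$ instead of one. Let $P_b$ be the distribution of $(h_1,\dots,h_T)$ when the learner receives $z^b$ in that round; the challenger is not told $b$. A learner is \defn{$(\eps,\delta)$-private} if $P_0$ and $P_1$ are $(\eps,\delta)$-close for every challenger.
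\end{definition}

Our lower bound will use only challengers that fix the special round in advance and never look at the current hypothesis.

\section{Goodness}
\label{sec:good}

In this section and the next, fix an integer $K\ge32(d+1)^2$. We first describe the sets of functions for which polling is decisive.

\begin{definition}
A finite nonempty set $B\subseteq\{0,1\}^X$ is \defn{good} if there is a function $f\colon X\to\{0,1\}$ such that, for each $x\in X$, at most $|B|/K$ members of $B$ disagree with $f$ at $x$. This function is unique, and we denote it by $\Maj(B)$.
\end{definition}

The next lemma is the extraction argument of \cite{MS14,AFP17} in its simplest form.

\begin{lemma}
\label{lem:extract}
Every finite nonempty $A\subseteq\{0,1\}^X$ with $\Ldim(A)\le r$ has a good subset of size at least $K^{-r}|A|$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$ then $A$ is a singleton, which is good. If $A$ is not good, then some point splits it into two sets of size greater than $|A|/K$. One of them has Littlestone dimension at most $r-1$, and we apply the inductive hypothesis to it.
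\end{proof}

We now treat majorities as new concepts, which may be polled in turn.

\begin{definition}
Let $\cH_0=\cH$, and let
\[
\cH_{j+1}=\{\Maj(B) : B\subseteq\cH_j\text{ is good and }|B|\ge2\}.
\]
A \defn{candidate} of \defn{rank} $j$ is a pair $(f,j)$ with $f\in\cH_j$.
\end{definition}

As with the nested polls in \cite[\S2]{AFP17}, each level contributes only an additive error.

\begin{lemma}
\label{lem:mixture}
For every $f\in\cH_j$ there is a finitely supported distribution $\nu_f$ on $\cH$ such that $\nu_f\{c: c(x)\ne f(x)\}\le j/K$ for all $x\in X$.
\end{lemma}

\begin{proof}
For $j=0$, take the point mass at $f$. If $f=\Maj(B)$ with $B\subseteq\cH_j$, choose $g\in B$ uniformly and then choose $c$ from $\nu_g$. If $c(x)\ne f(x)$, then $g(x)\ne f(x)$ or $c(x)\ne g(x)$. These events have probability at most $1/K$ and $j/K$, respectively.
\end{proof}

It follows that Lemma~\ref{lem:extract} applies at every level with the same exponent.

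\begin{corollary}
\label{cor:dimension}
For $j\le d$, the class $\cH_j$ shatters no tree of height $d+1$.
\end{corollary}

\begin{proof}
Since $(d+1)j/K<1$, Lemma~\ref{lem:mixture} shows that on any $d+1$ points, each member of $\cH_j$ agrees with some member of $\cH$. Applying this to each branch, we see that $\cH$ would shatter the same tree.
\end{proof}

Stability also limits the number of levels.

\begin{proposition}
\label{prop:rank}
The class $\cH_{d+1}$ is empty. Hence every candidate has rank at most $d$.
\end{proposition}

\begin{proof}
We prove the following statement by induction on $j$: if $f\in\cH_j$ and $U\subseteq X$ satisfy $|U|+j\le d+1$, then the members of $\cH$ that agree with $f$ on $U$ form a nonempty class of Littlestone dimension at least $j$. The case $j=d+1$ and $U=\emptyset$ gives the result.

The case $j=0$ is clear. Suppose that $f=\Maj(B)$, where $B\subseteq\cH_j$ is good and $|B|\ge2$, and that $|U|+j+1\le d+1$. As $|U|/K<\frac12$, more than half of the members of $B$ agree with $f$ on $U$. So two distinct members $g,g'$ do. Choose $x$ with $g(x)\ne g'(x)$, and apply the inductive hypothesis to $g$ and to $g'$ with the set $U\cup\{x\}$. It shows that $x$ splits the class in question into two nonempty classes of dimension at least $j$.
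\end{proof}

\section{Obtaining short lists}
\label{sec:lists}

We now attach to each sample a distribution on boundedly many candidates. Fix an integer $m\ge2$, and let $\Lambda=(d+3)\log K$.

\begin{definition}
The \defn{score} of a candidate on a sample $S$ is
\[
s_S(f,j)=\Lambda j-\frac{\err_S(f)}{m}.
\]
The score takes finitely many values; let $s_S^*$ be the largest. The \defn{list} $W(S)$ consists of the candidates whose score is greater than $s_S^*-\Lambda$.
\end{definition}

\begin{proposition}
\label{prop:list}
If $|S|<K$, then $|W(S)|\le K^{d+1}$.
\end{proposition}

\begin{proof}
Suppose that $W(S)$ contains $2K^d$ candidates of some rank $j$. By Corollary~\ref{cor:dimension} and Lemma~\ref{lem:extract}, the corresponding functions include a good set $B$ with $|B|\ge2$. Let $f=\Maj(B)\in\cH_{j+1}$. Since $|S|/K<1$, some $g\in B$ agrees with $f$ at every point of $S$. Then
\[
s_S(f,j+1)=s_S(g,j)+\Lambda>s_S^*,
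\]
which is impossible. By Proposition~\ref{prop:rank}, we conclude that $|W(S)|\le2(d+1)K^d\le K^{d+1}$.
\end{proof}

For $|S|<K$, define
\[
Z_S=\sum_{p\in W(S)}e^{s_S(p)}
\qquad\text{and}\qquad
\mu_S(p)=\frac{e^{s_S(p)}}{Z_S}\quad\text{for }p\in W(S).
\]
When we speak of drawing a function from $\mu_S$, we ignore the rank. We need three properties of these distributions. The first is that they change little when one example changes.

\begin{lemma}
\label{lem:neighbor}
Suppose that $|S|,|S'|<K$ and that $|\err_S(f)-\err_{S'}(f)|\le1$ for all $f$. Then $W=W(S)\cap W(S')$ has probability at least $1-1/K$ under both $\mu_S$ and $\mu_{S'}$, and
\[
\left|\log\frac{\mu_S(p\mid W)}{\mu_{S'}(p\mid W)}\right|\le\frac2m
\qquad\text{for all }p\in W.
\]
\end{lemma}

\begin{proof}
The two scores of any candidate differ by at most $1/m$, and so do $s_S^*$ and $s_{S'}^*$. Hence each $p\in W(S)\setminus W(S')$ satisfies $s_S(p)\le s_S^*-\Lambda+2/m$. By Proposition~\ref{prop:list}, these candidates have total $\mu_S$-probability at most $K^{d+1}e^{1-\Lambda}\le1/K$. The same holds with $S$ and $S'$ exchanged. Finally, both $e^{s_S(p)}$ and $\sum_{p'\in W}e^{s_S(p')}$ change by a factor of at most $e^{1/m}$ when $S$ is replaced by $S'$.
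\end{proof}

The second property is that mistakes reduce $Z_S$, even though they may bring new candidates into the list.

\begin{lemma}
\label{lem:progress}
Let $S'$ be obtained from $S$ by appending $m$ examples, each of which is misclassified with probability at least $\frac14$ by a function drawn from $\mu_S$. If $|S'|<K$, then $Z_{S'}\le0.9\,Z_S$.
\end{lemma}

\begin{proof}
Let $u(f)\in[0,1]$ be the fraction of the new examples that $f$ misclassifies. Since $e^{-u}\le1-u/2$ on $[0,1]$, the members of $W(S)$ contribute at most
\[
Z_S\cdot\E_{f\sim\mu_S}\,e^{-u(f)}\le\tfrac78Z_S
\]
to $Z_{S'}$. Every other member $p$ of $W(S')$ has $s_{S'}(p)\le s_S(p)\le s_S^*-\Lambda$. By Proposition~\ref{prop:list}, these contribute at most $K^{d+1}e^{-\Lambda}Z_S=K^{-2}Z_S$.
\end{proof}

The third property is that a small vote represents $\mu_S$. Say that $h\colon X\to\{0,1\}$ is \emph{faithful} to $\mu_S$ at $x$ if $\Pr_{f\sim\mu_S}[f(x)=h(x)]\ge\frac14$.

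\begin{lemma}
\label{lem:vote}
There is an absolute constant $C_1$ with the following property. Let $|S|<K$, let $f_1,\dots,f_k$ be drawn independently from $\mu_S$, and let $h$ be their pointwise majority, with ties going to $0$.
\begin{itemize}
\item[(a)] If $k\ge C_1\log T$, then for any $T$ fixed points, with probability at least $1-1/(2T^2)$ the function $h$ is faithful to $\mu_S$ at all of them.
\item[(b)] If $k\ge C_1(v^*+\log T)$, then with probability at least $1-1/(2T^2)$ the function $h$ is faithful to $\mu_S$ at every point of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta(x)=\bigl|\frac1k\sum_if_i(x)-\E f_1(x)\bigr|$. If $\Delta(x)\le\frac14$, then $h$ is faithful at $x$. Hoeffding's inequality gives $\Pr[\Delta(x)>\frac14]\le2e^{-k/8}$, and (a) follows by a union bound.

For (b), draw $c_i$ from the distribution $\nu_{f_i}$ of Lemma~\ref{lem:mixture}, independently for each $i$. Then $c_1,\dots,c_k$ are independent and identically distributed on a finite subset of $\cH$. The sets $\{c\in\cH:c(x)=1\}$, for $x\in X$, form a family of VC dimension $v^*$. The uniform law of large numbers \cite[Theorem~8.3.23]{Ver18} therefore gives
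\[
\E\sup_x\Bigl|\frac1k\sum_ic_i(x)-\E c_1(x)\Bigr|\le C\sqrt{\frac{v^*+1}{k}}
\]
for an absolute constant $C$. We have $|\E[c_i(x)\mid f_1,\dots,f_k]-f_i(x)|\le d/K$ for all $i$ and $x$. So by Jensen's inequality,
\[
\E\sup_x\Delta(x)\le\frac{2d}{K}+C\sqrt{\frac{v^*+1}{k}}\le\frac18
\]
when $C_1$ is large enough. Changing one $f_i$ changes $\sup_x\Delta(x)$ by at most $1/k$. By the bounded differences inequality, this supremum exceeds $\frac14$ with probability at most $e^{-k/32}$, which proves (b).
\end{proof}

\section{Private learning from short lists}
\label{sec:learner}

The learner has one free parameter, the number $k\ge1$ of voters. Let
\[
K=\Bigl\lceil\Bigl(\frac{dk}{\eps\delta}\Bigr)^{C_2}\Bigr\rceil,
\qquad
\Lambda=(d+3)\log K,
\qquad
R=\lceil10(d+1)\Lambda\rceil,
\]
\[
m=\Bigl\lceil\frac{16}{\eps}\sqrt{Rk\log(2/\delta)}\Bigr\rceil,
\qquad
a=\frac{16}{\eps}\log(4T^2).
\]
Here $C_2$ is an absolute constant large enough that
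\begin{equation}
\label{eq:K}
K\ge32(d+1)^2,\qquad K>Rm,\qquad\text{and}\qquad K\ge8Rk/\delta.
\end{equation}
Such a constant exists because $dk/(\eps\delta)\ge2$, while $R$ and $m$ are each at most $O(C_2)$ times a fixed power of $dk/(\eps\delta)$.

\begin{definition}
The \defn{$k$-voter learner} starts with the empty sample $S$, and runs for at most $R$ phases. Each phase proceeds as follows.
\begin{itemize}
\item[(1)] Draw $k$ candidates independently from $\mu_S$, and let $h$ be the pointwise majority of their functions. Draw $\zeta$ from $\Lap(4/\eps)$.
\item[(2)] In each round $t$ of the phase, publish $h$ and receive an example. Let $n_t$ be the number of mistakes made so far in this phase, and draw $\zeta_t$ from $\Lap(8/\eps)$. End the phase if $n_t+\zeta_t\ge m+a+\zeta$.
\item[(3)] When the phase ends, append to $S$ the first $m$ examples misclassified during it, or all of them if there are fewer than $m$.
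\end{itemize}
If the $R$th phase ends, the learner publishes the zero function in all remaining rounds.
\end{definition}

On every stream we have $|S|\le Rm<K$, so the results of Section~\ref{sec:lists} apply. Step (2) is the usual sparse vector test, and the next proof combines its analysis with that of advanced composition \cite[\S\S3.5--3.6]{DR14}. We include the details because the stream is adaptive.

\begin{proposition}
\label{prop:private}
The $k$-voter learner is $(\eps,\delta)$-private.
\end{proposition}

\begin{proof}
Fix a challenger. Let a \emph{record} consist of the candidates drawn and the rounds in which phases end. A record determines the published hypotheses, so it suffices to compare the distributions $P_0$ and $P_1$ of the record in the two experiments of Definition~\ref{def:privacy}. Both are finitely supported.

A record also determines the two streams, which differ in at most one round. Hence the two sequences of misclassified examples agree in all phases but at most one, in which they differ by one insertion, deletion, or replacement. After truncation to $m$ entries, at most one entry has been added and at most one removed. So the samples $S^0$ and $S^1$ at the start of any phase satisfy the hypothesis of Lemma~\ref{lem:neighbor}. They are both determined by the earlier part of the record.

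Define $\widetilde P_b$ in the same way as $P_b$, except that each candidate is drawn from $\mu_{S^b}$ conditioned on $W(S^0)\cap W(S^1)$. There are at most $Rk$ draws. By Lemma~\ref{lem:neighbor} and \eqref{eq:K}, the total variation distance between $P_b$ and $\widetilde P_b$ is at most $Rk/K\le\delta/8$.

The $\widetilde P_b$-probability of a record is a product, with one factor for each draw and one for the outcome of step (2) in each phase. The factors of the second kind do not depend on $b$, except in at most one phase, where each count $n_t$ changes by at most $1$. In that phase, increase $\zeta$ by $1$, and if the phase ends, increase its last $\zeta_t$ by $2$. This maps noise that gives the recorded outcome on one stream to noise that gives it on the other, and changes the density by a factor of at most $e^{\eps/2}$. Therefore
\[
\log\bigl(\widetilde P_0/\widetilde P_1\bigr)\le\frac\eps2+\sum_{i=1}^{Rk}L_i,
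\]
where $L_i$ is the log-likelihood ratio of the $i$th draw, and $L_i=0$ if there is no such draw.

By Lemma~\ref{lem:neighbor} we have $|L_i|\le2/m$. Under $\widetilde P_0$, the conditional mean of $L_i$ given the past is thus at most $\frac2m(e^{2/m}-1)\le8/m^2$ \cite[Lemma~3.18]{DR14}. By the Azuma--Hoeffding inequality, with probability at least $1-\delta/2$ we have
\[
\sum_iL_i\le\frac{8Rk}{m^2}+\frac2m\sqrt{2Rk\log(2/\delta)}\le\frac\eps2.
\]
So $\widetilde P_0(E)\le e^\eps\widetilde P_1(E)+\delta/2$ for every event $E$. It follows that
\[
P_0(E)\le e^\eps P_1(E)+\frac\delta2+(1+e^\eps)\frac\delta8\le e^\eps P_1(E)+\delta.
\]
The same argument applies with $0$ and $1$ exchanged.
\end{proof}

It remains to choose $k$ and count the mistakes.

\begin{theorem}[Upper bound]
\label{thm:upper}
Let $\ell=\log(dk/(\eps\delta))$. The $k$-voter learner is $(\eps,\delta)$-private, and its expected number of mistakes is
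\[
O\left(\frac{d^3\ell^2\sqrt k+d^2\ell\log T}{\eps}\right)
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $k=\lceil C_1\log T\rceil$, and the adversary is realizable and oblivious;
\item[(b)] $k=\lceil C_1(v^*+\log T)\rceil$, and the adversary is realizable and strongly adaptive.
\end{itemize}
\end{theorem}

\begin{proof}
Privacy is Proposition~\ref{prop:private}. In case (a), we may condition on the stream. At most $T$ phases are played, and they use at most $2T$ Laplace variables. Each of these exceeds $a/2$ in absolute value with probability at most $1/(4T^2)$. Together with Lemma~\ref{lem:vote}, this shows that with probability at least $1-1/T$ the following both hold:
\begin{itemize}
\item every Laplace variable has absolute value at most $a/2$;
\item in every phase, $h$ is faithful to $\mu_S$ at all points of the stream.
\end{itemize}
The complementary event contributes at most $1$ to the expected number of mistakes, so assume that both hold.

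Each phase then has at most $m+2a+1$ mistakes, and each phase that ends has at least $m$. By faithfulness, Lemma~\ref{lem:progress} applies at the end of every phase. By Propositions~\ref{prop:rank} and~\ref{prop:list}, initially $Z_S\le K^{d+1}e^{d\Lambda}\le e^{(d+1)\Lambda}$. If $R$ phases ended, we would have $Z_S\le0.9^Re^{(d+1)\Lambda}<1$. But a concept consistent with the stream is a candidate of score $0$, so $Z_S\ge1$ at all times.

Hence the $R$th phase never ends, and there are at most $R(m+2a+1)$ mistakes. The bound follows from $R=O(d^2\ell)$ and $m=O(d\ell\sqrt k/\eps)$.
\end{proof}

\section{Controlling sets and Gaussian noise}
\label{sec:control}

We now prepare for the lower bound. In this section and the next, $N$ is at least a sufficiently large absolute constant $N_0$, and
\begin{equation}
\label{eq:range}
N^{-1/2}\le\eps\le1\qquad\text{and}\qquad\delta\le\eps^2/N.
\end{equation}
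Let $q=(\log N)^{-2}$. Our first task is to describe when a hypothesis can be made to err without contradicting a given set of coordinate functions.

\begin{definition}
A set $A\subseteq[N]$ \defn{controls} a function $h\colon\{0,1\}^N\to\{0,1\}$ if, for both $y\in\{0,1\}$, we have $h(u)=y$ whenever $u_i=y$ for all $i\in A$.
\end{definition}

We use the following case of the Kahn--Kalai conjecture, in which the threshold of the family is at least $\frac12$.

\begin{theorem}[{\cite[Theorem~1.1]{PP24}}]
\label{thm:PP}
There is an absolute constant $C_3$ such that the following holds. Let $\cF$ be a family of at most $2^{N-1}$ subsets of $[N]$ that is closed under taking supersets. Then there is a family $\cG$ of subsets of $[N]$ such that every member of $\cF$ contains a member of $\cG$, and
\[
\sum_{J\in\cG}(C_3\log N)^{-|J|}\le\tfrac12.
\]
\end{theorem}

\begin{corollary}
\label{cor:cover}
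For every $h\colon\{0,1\}^N\to\{0,1\}$ there is a family $\cG(h)$ of nonempty subsets of $[N]$ such that every set that controls $h$ contains a member of $\cG(h)$, and
\[
\sum_{J\in\cG(h)}q^{|J|}\le10^{-3}.
\]
\end{corollary}

\begin{proof}
The sets that control $h$ are closed under taking supersets. A set $A$ and its complement cannot both control $h$, since they would prescribe opposite values for $h(\one_A)$. So Theorem~\ref{thm:PP} applies. The members of the resulting family are nonempty, because the sum in that theorem is less than $1$. For nonempty $J$ and large $N$, we have $q^{|J|}\le10^{-3}(C_3\log N)^{-|J|}$.
\end{proof}

Privacy enters the lower bound only through the next estimate, which is a form of the soundness step in fingerprinting arguments.

\begin{lemma}
\label{lem:gauss}
Let $\xi$ be a standard Gaussian vector in $\mathbb R^N$, and let $\omega$ be a random variable with finitely many values. Suppose that the conditional distributions of $\omega$ given any two values of $\xi$ are $(\eps,\delta)$-close. Then
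\[
\E\bigl\|\E[\xi\mid\omega]\bigr\|^2\le25\eps^2.
\]
\end{lemma}

\begin{proof}
Let $\bar\xi=\E[\xi\mid\omega]$, regarded as a function of $\omega$, and let $V=\E\|\bar\xi\|^2=\E\langle\xi,\bar\xi\rangle$. Write $\E'$ for expectation under the product of the marginal distributions of $\xi$ and $\omega$, and let $\rho$ be the density of the joint distribution with respect to this product. Let $\rho_0$ be the point of $[e^{-\eps},e^\eps]$ nearest to $\rho$. Each conditional distribution of $\omega$ is $(\eps,\delta)$-close to its marginal distribution, so
\[
\E'|\rho-\rho_0|\le2\delta.
\]
We also have $|\rho_0-1|\le2\eps$ and $|\rho-\rho_0|\le\rho+1$.

Let $U=\frac12(\|\xi\|^2+\|\bar\xi\|^2)$, so that $|\langle\xi,\bar\xi\rangle|\le U\le4N+(U-4N)_+$. Since $\E'\langle\xi,\bar\xi\rangle=0$ and $\E'\langle\xi,\bar\xi\rangle^2=V$, we obtain
\begin{align*}
V&=\E'\bigl[(\rho_0-1)\langle\xi,\bar\xi\rangle\bigr]+\E'\bigl[(\rho-\rho_0)\langle\xi,\bar\xi\rangle\bigr]\\
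&\le2\eps\sqrt V+8\delta N+\E(U-4N)_++\E'(U-4N)_+.
\end{align*}
By convexity and the conditional form of Jensen's inequality, each of the last two terms is at most
\[
\E(\|\xi\|^2-4N)_+\le2\,\E e^{\|\xi\|^2/4-N}=2\cdot2^{N/2}e^{-N}\le\frac1{2N}.
\]
Now \eqref{eq:range} gives $V\le2\eps\sqrt V+9\eps^2$, and hence $\sqrt V\le5\eps$.
\end{proof}

\section{Forcing mistakes adaptively}
\label{sec:adversary}

Suppose that $N\le\min\{v^*,T\}$, and fix an $(\eps,\delta)$-private learner. Choose $c_1,\dots,c_N\in\cH$ and a copy of $\{0,1\}^N$ inside $X$ on which $c_i(u)=u_i$. The adversary will use only these points, so we identify each hypothesis with its restriction to them. The \emph{dummy} example is the all-ones point with label $1$, which is consistent with every $c_i$. Let
\[
\alpha=\sqrt{2\log\log N},
\qquad
n=\Bigl\lfloor\frac{N}{(\log N)^{19}}\Bigr\rfloor,
\qquad
M=\frac{\sqrt N}{\eps(\log N)^{20}}.
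\]
Then $q=e^{-\alpha^2}$ and $1\le M\le n\le T$.

We first define an adversary that plays for $n$ rounds and may occasionally fail to be realizable. In round $t$ it discards a set $J_t\subseteq[N]$. Write $D_t=J_1\cup\dots\cup J_t$ and $D=D_n$.

\begin{definition}
\label{def:adversary}
The \defn{discarding adversary} draws standard Gaussian vectors $\theta,\xi_1,\dots,\xi_n\in\mathbb R^N$ and bits $\sigma_1,\dots,\sigma_n$ of mean $M/n$, all independently. It sets $g_t=\theta+\xi_t/\log N$, and calls round $t$ \defn{live} if $\sigma_t=1$. The \defn{history} after round $t$ is $\omega_t=(\sigma_r,J_r,h_r)_{r\le t}$. In round $t$ the adversary acts as follows.
\begin{itemize}
\item[(1)] For each $u\in\{0,1\}^N$, let $\bar h_t(u)$ be the more likely value of $h_t(u)$ conditional on $\omega_{t-1}$ alone. Use the value $0$ for ties and for histories of probability zero.
\item[(2)] Let $\cG_t$ consist of the members of $\cG(\bar h_t)$ that are disjoint from $D_{t-1}$. Using fresh randomness, draw $J_t$ from $\cG_t\cup\{\emptyset\}$, giving each $J$ probability proportional to
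\[
w_\theta(J)=q^{|J|}\exp\Bigl(\alpha\sum_{i\in J}(\theta_i-3\alpha)\Bigr).
\]
\item[(3)] Let $A_t=\{i\in[N]\setminus D_{t-1}:g_{t,i}\ge4\alpha+1\}$. Call the round \defn{open} if $A_t$ does not control $\bar h_t$. In that case, let $(u_t,b_t)$ be the lexicographically first example such that $u_t$ is constantly $b_t$ on $A_t$ and $\bar h_t(u_t)\ne b_t$.
\item[(4)] Send $(u_t,b_t)$ if the round is live and open, and send the dummy example otherwise.
\end{itemize}
\end{definition}

Step (1) is not circular, since the joint distribution of $\omega_{t-1}$ and $h_t$ is determined by the learner and by the rules for earlier rounds. The adversary never looks at $h_t$ in round $t$, so it is adaptive.

Write $\omega=\omega_n$; it has finitely many possible values. Let $P(\omega\mid\theta)$ be its conditional probability given $\theta$, and define the random vector
\[
Y=\nabla_\theta\log P(\omega\mid\theta).
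\]
This vector measures the sensitivity of the history to the secret weights. It has one part that comes from the discards and one that comes from the learner.

\begin{lemma}
\label{lem:score}
For each history $\omega$ of positive probability, the function $\theta\mapsto P(\omega\mid\theta)$ is positive and smooth, with bounded gradient. Moreover,
\[
\sqrt{\E\|Y\|^2}\le\alpha\sqrt{\E|D|}+\sqrt{n/1000}.
\]
\end{lemma}

\begin{proof}
Fix $\omega$. It determines each $\bar h_t$, $\cG_t$, and $D_t$. Together with the vectors $g_t$ for the live rounds, it determines the stream. Let $\varphi_\omega(g)\in[0,1]$ be the probability that the learner, on this fixed stream, publishes the hypotheses listed in $\omega$. Then
\[
P(\omega\mid\theta)=\Pr[\sigma]\cdot G_\omega(\theta)\cdot F_\omega(\theta),
\]
where $\Pr[\sigma]$ is the probability of the bits listed in $\omega$, and
\[
G_\omega(\theta)=\prod_{t=1}^n\frac{w_\theta(J_t)}{1+\sum_{J\in\cG_t}w_\theta(J)},
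\qquad
F_\omega(\theta)=\E[\varphi_\omega(g)\mid\theta].
\]
The function $F_\omega$ is a Gaussian average of a bounded nonnegative function, and $\log G_\omega$ is smooth with bounded gradient. This gives the first assertion.

Now let $\theta$ and $\omega$ be random again. Differentiating $G_\omega$ gives
\[
\nabla\log G_\omega(\theta)=\alpha\sum_{t=1}^n\bigl(\one_{J_t}-\E[\one_{J_t}\mid\theta,\omega_{t-1}]\bigr).
\]
The summands are martingale differences, and the sets $J_t$ are disjoint. Hence
\begin{equation}
\label{eq:G}
\E\|\nabla\log G_\omega(\theta)\|^2\le\alpha^2\sum_t\E|J_t|=\alpha^2\,\E|D|.
\end{equation}

Differentiating the Gaussian densities of the vectors $g_t$ gives
\[
\nabla\log F_\omega(\theta)=(\log N)\sum_{t\text{ live}}\E[\xi_t\mid\theta,\omega].
\]
Fix $t$, and fix $\theta$, the bits $\sigma$, the vectors $\xi_r$ for $r\ne t$, and the randomness used in step (2). Then all discards, and all examples outside round $t$, are fixed functions of the previously published hypotheses. The vector $\xi_t$ is used only in choosing the example of round $t$. So any two values of $\xi_t$ define a challenger, and the two resulting distributions of $\omega$ are $(\eps,\delta)$-close. They remain so after we average over everything that we fixed other than $\theta$ and $\sigma$.

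Hence Lemma~\ref{lem:gauss} applies to $\xi_t$ and $\omega$, conditionally on $(\theta,\sigma)$. Let $L$ be the number of live rounds, so that $\E L^2\le M^2+M\le2M^2$. By the triangle inequality in $L^2$, applied conditionally on $(\theta,\sigma)$,
\begin{equation}
\label{eq:F}
\E\|\nabla\log F_\omega(\theta)\|^2\le25\eps^2(\log N)^2\,\E L^2\le\frac{50N}{(\log N)^{38}}\le\frac n{1000}.
\end{equation}
The result follows from \eqref{eq:G} and \eqref{eq:F}.
\end{proof}

The bound in Lemma~\ref{lem:score} involves the number of discards. We now bound the number of discards in terms of $Y$, with enough room to close the loop.

\begin{proposition}
\label{prop:few}
We have $\E|D|\le n/1000$ and $I(\theta;\omega)\le n/500$.
\end{proposition}

\begin{proof}
Condition on $\theta$ and $\omega_{t-1}$. Compare the distribution of $J_t$ with the distribution on $\cG_t\cup\{\emptyset\}$ that is proportional to $q^{|J|}$. Their relative entropy is nonnegative, which says that
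\[
\E\Bigl[\alpha\sum_{i\in J_t}(\theta_i-3\alpha)\Bigm|\theta,\omega_{t-1}\Bigr]
\ge\log\frac{1+\sum_{J\in\cG_t}w_\theta(J)}{1+\sum_{J\in\cG_t}q^{|J|}}.
\]
By Corollary~\ref{cor:cover}, the right side is at least $-10^{-3}$. Let $\kappa=\alpha^2\E|D|$. Taking expectations and summing over $t$ gives
\begin{equation}
\label{eq:high}
\alpha\,\E\langle\one_D,\theta\rangle\ge3\kappa-\frac n{1000}.
\end{equation}

On the other hand, Gaussian integration by parts gives
\[
\E_\theta[\theta\,P(\omega\mid\theta)]=\E_\theta[\nabla_\theta P(\omega\mid\theta)]
\]
for each fixed $\omega$. Since $D$ is a function of $\omega$, summing over $\omega$ yields $\E\langle\one_D,\theta\rangle=\E\langle\one_D,Y\rangle$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:score},
\begin{equation}
\label{eq:low}
\alpha\,\E\langle\one_D,\theta\rangle\le\sqrt\kappa\,\bigl(\sqrt\kappa+\sqrt{n/1000}\bigr)\le\frac32\kappa+\frac n{2000}.
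\end{equation}
Together, \eqref{eq:high} and \eqref{eq:low} give $\kappa\le n/1000$. As $\alpha\ge1$, the first assertion follows. Lemma~\ref{lem:score} now gives $\E\|Y\|^2\le n/250$.

The Gaussian logarithmic Sobolev inequality \cite{Gro75} states that for bounded, positive, smooth $\psi$,
\[
\E_\theta[\psi\log\psi]-\E_\theta[\psi]\log\E_\theta[\psi]\le\tfrac12\,\E_\theta\bigl[\|\nabla\psi\|^2/\psi\bigr].
\]
Apply it to $\psi(\theta)=P(\omega\mid\theta)$ and sum over $\omega$. The result is $I(\theta;\omega)\le\frac12\E\|Y\|^2\le n/500$.
\end{proof}

The first conclusion of Proposition~\ref{prop:few} will imply that most rounds are open. The second will imply that fooling the forecast $\bar h_t$ often fools the actual hypothesis $h_t$.

Let $\mathcal N$ be the event that $|g_{t,i}-\theta_i|\le1$ for all $t$ and $i$. It fails with probability at most $2N^2e^{-(\log N)^2/2}\le1/2000$.

\begin{proposition}
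\label{prop:mistakes}
The expected number of mistakes in live rounds is at least $0.46M$.
\end{proposition}

\begin{proof}
Let $\mathcal B_t$ be the event that some $J\in\cG_t$ has $\theta_i\ge4\alpha$ for all $i\in J$. This event is determined by $\theta$ and $\omega_{t-1}$. Such a set satisfies $w_\theta(J)\ge(qe^{\alpha^2})^{|J|}=1=w_\theta(\emptyset)$. So on $\mathcal B_t$, the set $J_t$ is nonempty with conditional probability at least $\frac12$. By Proposition~\ref{prop:few},
\[
\sum_t\Pr[\mathcal B_t]\le2\,\E|D|\le n/500.
\]
If round $t$ is not open, then $A_t$ contains a member of $\cG(\bar h_t)$, which lies in $\cG_t$ because $A_t$ avoids $D_{t-1}$. If $\mathcal N$ also holds, then this member witnesses $\mathcal B_t$. Hence
\begin{equation}
\label{eq:open}
\sum_t\Pr[t\text{ is open}]\ge0.99\,n.
\end{equation}

Whether round $t$ is open, and the example $(u_t,b_t)$ if it is, are determined by $(\omega_{t-1},\theta,\xi_t)$. Suppose that we replaced $h_t$ by a function drawn from its conditional distribution given $\omega_{t-1}$, conditionally independently of $(\theta,\xi_t)$. By step (1), in an open round this function would misclassify $(u_t,b_t)$ with probability at least $\frac12$. As $\xi_t$ is independent of $(\omega_{t-1},\theta,h_t)$, the relative entropy of the actual joint distribution with respect to the modified one is $I_t=I(\theta;h_t\mid\omega_{t-1})$. Pinsker's inequality gives
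\[
\Pr[t\text{ is open and }h_t(u_t)\ne b_t]\ge\tfrac12\Pr[t\text{ is open}]-\sqrt{I_t/2}.
\]
By the chain rule and Proposition~\ref{prop:few}, we have $\sum_tI_t\le I(\theta;\omega)\le n/500$. So $\sum_t\sqrt{I_t/2}\le n/\sqrt{1000}\le0.032\,n$.

Finally, $\sigma_t$ is independent of $(\omega_{t-1},\theta,\xi_t,h_t)$. By \eqref{eq:open}, the expected number of mistakes in live rounds is therefore at least $\frac Mn(0.495\,n-0.032\,n)\ge0.46M$.
\end{proof}

We can now make the adversary realizable, at little cost.

\begin{theorem}[Lower bound]
\label{thm:lower}
There is an absolute constant $N_0$ such that the following holds. Suppose that $N_0\le N\le\min\{v^*,T\}$, that $N^{-1/2}\le\eps\le1$, and that $\delta\le\eps^2/N$. Then for every $(\eps,\delta)$-private learner there is a realizable adaptive adversary against which its expected number of mistakes is at least
\[
\frac{\sqrt N}{3\eps(\log N)^{20}}.
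\]
\end{theorem}

\begin{proof}
Let $Q=\{i:\theta_i\ge4\alpha+2\}$. Each $i$ lies in $Q$ independently, with probability at least
\[
(2\pi)^{-1/2}e^{-(4\alpha+3)^2/2}\ge e^{-9\alpha^2}=(\log N)^{-18}.
\]
So $\E|Q|\ge n\log N$, and Chebyshev's inequality gives $\Pr[|Q|\le n]\le1/2000$. By Proposition~\ref{prop:few} and Markov's inequality, $\Pr[|D|\ge n]\le1/1000$.

Let $\mathcal R$ be the event that $\mathcal N$ holds and $Q\setminus D\ne\emptyset$. We have shown that it fails with probability at most $1/500$. On $\mathcal R$, any $i\in Q\setminus D$ belongs to every $A_t$, and so $c_i$ is consistent with every example sent.

Modify the discarding adversary as follows. As soon as its next example would leave none of $c_1,\dots,c_N$ consistent with the stream, or once $n$ rounds have been played, it sends only dummy examples. The modified adversary is realizable and adaptive. If we run both adversaries with the same randomness, then on $\mathcal R$ the two games coincide for the first $n$ rounds.

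Let $L$ again be the number of live rounds. By Proposition~\ref{prop:mistakes} and the Cauchy--Schwarz inequality, the expected number of mistakes against the modified adversary is at least
\[
0.46M-\E[L\cdot\one_{\mathcal R^c}]\ge0.46M-\sqrt{2M^2/500}\ge M/3.\qedhere
\]
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} combine into a single statement. Let $\mathsf M(\cH,T,\eps,\delta)$ be the infimum, over $(\eps,\delta)$-private learners, of the worst-case expected number of mistakes against realizable adaptive adversaries.

\begin{theorem}[Private online learning against adaptive adversaries]
\label{thm:main}
There are absolute constants $N_0$ and $C$ with the following property. Let $\cH$ have finite Littlestone dimension $d$ and dual VC dimension $v^*\ge N_0$. Suppose that
\begin{itemize}
\item $T\ge v^*$,
\item $1/\sqrt{v^*}\le\eps\le1$, and
\item $0<\delta\le\eps^2/v^*$.
\end{itemize}
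Then
\[
\frac1{3d^{20}}\cdot\frac{\sqrt{v^*}}{\eps}
\ \le\ \mathsf M(\cH,T,\eps,\delta)\ \le\
Cd^3\log^3(dT/\delta)\cdot\frac{\sqrt{v^*}}{\eps}.
\]
The same bounds hold for strongly adaptive adversaries.
\end{theorem}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:lower} with $N=v^*$. Since $N_0\le v^*<2^{d+1}$, we have $d\ge3$, and so $\log v^*\le d$.

For the upper bound, apply Theorem~\ref{thm:upper}(b). Here $k=O(v^*\log T)$. As $v^*\le T$ and $\delta\le\eps$, we also have $\ell=O(\log(dT/\delta))$.

The lower bound uses an adaptive adversary and the upper bound allows a strongly adaptive one, so both apply to either notion.
\end{proof}

Taking the worst class of each dimension answers Lyu's question.

\begin{corollary}
Let $\eps=1$, let $T=2^{d+1}$, and let $\delta=T^{-2}$. As $d\to\infty$,
\[
\sup_{\Ldim(\cH)=d}\mathsf M(\cH,T,\eps,\delta)=2^{d/2\,\pm\,O(\log d)}.
\]
With the same parameters, $d^{O(1)}$ mistakes suffice for every such class against oblivious adversaries.
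\end{corollary}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:main} to the class of coordinate functions on $\{0,1\}^{2^d}$. Both upper bounds follow from Theorem~\ref{thm:upper}, since $v^*<2^{d+1}$.
\end{proof}

\end{document}
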